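# Lipschitz stability for determining two coefficients of an acoustic equation by a single observation under the geometric control condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the determination of both coefficients of $\rho\,\partial_t^2u-\operatorname{div}(p\nabla u)=0$ from interior data. For smooth coefficients known near the boundary, we prove global Lipschitz stability from one solution. It holds for an open and dense set of smooth initial data among those satisfying a nontrapping condition. No Carleman estimate is used, and the only geometric assumption on the coefficients is an observability inequality. With zero initial velocity, two solutions suffice and one never does. The orders of the data norms cannot be lowered by one, and the geometric control condition is essentially necessary.

## 1. Statement of the problem

### 1.1 Introduction

This paper concerns the recovery of the two coefficients in
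$$\rho(x)\partial_t^2u-\operatorname{div}(p(x)\nabla u)=0\tag{1.1}$$
in a bounded domain $\Omega$, from the values of solutions in a subdomain $\omega$.

Beilina, Cristofol, Li and Yamamoto [3] proved Lipschitz stability for $(p,\rho)$ in $H^1\times L^2$ from two solutions with zero initial velocity, measured in $H^3(0,T;L^2(\omega))$. Their proof follows the Carleman method of Bukhgeim and Klibanov [5], developed for hyperbolic equations in [4, 13, 14, 21]. It requires a pseudoconvexity inequality for $p/\rho$, the multiplier condition on $\omega$, and a large time determined by the Carleman weight.

Baudouin, de Buhan and Ervedoza [2], who studied the recovery of a potential, asked whether such results hold under the geometric control condition of Bardos, Lebeau and Rauch [1] alone. Observability gives stability up to a compact remainder, as in Puel and Yamamoto [17], so the difficulty is uniqueness. For one coefficient, Stefanov and Uhlmann [20] obtained sharp stability conditions, but their uniqueness proof needs a strictly convex foliation. Other single-measurement results use a singular source [10], or structural assumptions that also allow initial data to be recovered [8, 16].

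We show that, for generic smooth initial data, observability alone gives Lipschitz stability for both coefficients, and that one solution is enough. Uniqueness comes from a transversality argument. It combines the idea of the Sard–Smale theorem [19] with covering arguments like those in the embedding theorems of [12, 18]. The main work is to verify a quantitative transversality condition for the linearized problem.

Section 2 reduces stability to two uniqueness properties. Section 3 contains the genericity lemmas and Section 4 the transversality condition. The theorems are proved in Section 5, and Section 6 concludes.

### 1.2 Settings and main results

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with smooth boundary. Let $\omega\subset\Omega$ be open and $K\subset\Omega$ compact. Fix positive $p_0,\rho_0\in C^\infty(\overline\Omega)$. A *medium* is a pair $\theta=(p,\rho)$ of positive smooth functions equal to $(p_0,\rho_0)$ outside $K$. We set
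$$A_\theta=\rho^{-1}\operatorname{div}(p\nabla\,\cdot\,),\qquad c=\sqrt{p/\rho}.$$
A *free wave* is a solution of $\partial_t^2v=A_\theta v$ vanishing on $\partial\Omega$.

The admissible set $\mathcal U$ is any set of media that is compact in $C^\infty(\overline\Omega)^2$. We call it *observable on* a bounded interval $I$ if there are $C>0$ and a real $\chi\in C^\infty(\overline\Omega)$, vanishing in $\Omega\setminus\omega$, such that
$$\|v(0)\|_{L^2(\Omega)}+\|\partial_tv(0)\|_{H^{-1}(\Omega)}\le C\|\chi v\|_{L^2(\Omega\times I)}\tag{1.2}$$
for all $\theta\in\mathcal U$ and all free waves $v$. By conservation of energy, this property persists if $I$ is translated or a set of small measure is removed from it.

**Remark 1.** The geometric control condition requires that, for each $\theta\in\mathcal U$, every generalized ray meets $\{\chi\neq0\}$ at a time in $I$. It implies (1.2) for each medium [1, 6].

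The constant is uniform by the usual defect measure argument. Otherwise there are $\theta_j\to\theta$ and normalized waves $v_j$ with $\chi v_j\to0$. Their weak limit is zero. The coefficients converge smoothly and are fixed near $\partial\Omega$, so the support of the defect measure is a union of generalized rays of $\theta$ (see also [6]). The measure therefore vanishes, contrary to the normalization.

For $h\in C^\infty(\partial\Omega\times\mathbb R)$, let $u(\theta,a,h)$ solve (1.1) with
$$(u,\partial_tu)|_{t=0}=a=(a_1,a_2),\qquad u|_{\partial\Omega\times\mathbb R}=h.$$
Let $\mathcal I_h$ be the set of real $a\in C^\infty(\overline\Omega)^2$ compatible with $h$ to all orders. It is a closed affine subspace, independent of $\theta$. We set
$$\alpha_\ell=A_\theta a_\ell,\qquad Z=Z_{\theta,a}=\alpha_2\nabla a_1-\alpha_1\nabla a_2 .$$
Let $\mathcal A_h$ be the set of $a\in\mathcal I_h$ such that, for every $\theta\in\mathcal U$,
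$$\text{each integral curve of }Z_{\theta,a}\text{ starting in }K\text{ leaves }K\text{ in both directions.}\tag{1.3}$$
This set is open, by compactness of $K\times\mathcal U$. The condition $Z\cdot(x-x_0)>0$ of [3] implies (1.3).

**Theorem 1.1.** *Let $\mathcal U$ be observable on $(0,T)$. For every $a$ in an open and dense subset of $\mathcal A_h$ there is $C>0$, locally uniform in $a$, such that*
$$\|p-q\|_{H^1(\Omega)}+\|\rho-\sigma\|_{L^2(\Omega)}\le C\|u(\theta,a,h)-u(\theta',a,h)\|_{H^4(0,T;L^2(\omega))}\tag{1.4}$$
*for all $\theta=(p,\rho)$ and $\theta'=(q,\sigma)$ in $\mathcal U$.*

The next theorem gives the estimate of [3, Theorem 1.1], with the same norms. The time needed is half the control time.

**Theorem 1.2.** *Let $\mathcal U$ be observable on $(-T,T)$. Let $h_1,h_2$ be smooth and even in $t$, and put $h=h_1+\int_0^th_2$. For every $(a_1,a_2)$ in an open and dense subset of $\mathcal A_h$ there is $C>0$ such that*
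$$\|p-q\|_{H^1(\Omega)}+\|\rho-\sigma\|_{L^2(\Omega)}\le C\sum_{\ell=1}^2\|u(\theta,(a_\ell,0),h_\ell)-u(\theta',(a_\ell,0),h_\ell)\|_{H^3(0,T;L^2(\omega))}\tag{1.5}$$
*for all $\theta,\theta'\in\mathcal U$.*

**Example 1.** If $a_1=x_1$ and $a_2=x_1^2/2$ near $K$, then $Z=(c^2,0,\dots,0)$ there. So (1.3) holds for every medium.

**Example 2.** If $\Omega$ is a disc, any neighborhood $\omega$ of one closed radius satisfies the geometric control condition for large $T$, for constant coefficients and nearby media. In [3], $\omega$ must be a neighborhood of more than half of $\partial\Omega$.

The last theorem shows in what sense these results are optimal.

**Theorem 1.3.** *Let $K$ have nonempty interior and let $\theta$ be a medium. There are media $\theta_j\to\theta$ in $C^\infty$ such that, in each case below and for any smooth data, no constant makes the estimate true for the pairs $(\theta_j,\theta)$ for all large $j$.*

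1. *Estimate (1.4) with $a_2=0$, and with any $H^k$ in place of $H^4$.*
2. *Estimate (1.4) with $H^3$, provided $A_\theta a_1\not\equiv0$ in $\operatorname{int}K$; and estimate (1.5) with $H^2$.*
3. *Estimate (1.4) with any $H^k$, provided $Z_{\theta,a}\ne0$ on $K$ and some transversally reflected ray starting in $\operatorname{int}K$ at $t=0$ avoids $\overline\omega$ for $0\le t\le T$; and estimate (1.5) with any $H^k$ and any finite number of solutions, provided such a ray avoids $\overline\omega$ for $|t|\le T$.*

**Remark 2.** Theorems 1.1 and 1.2 do not contain the result of [3]. That result allows $C^2$ coefficients, needs only the boundary values of $p$ and $\nabla p$, and applies to all data satisfying its conditions. Here the coefficients are smooth and known near $\partial\Omega$, the data are generic, and $n\geq 2$.

## 2. A stability estimate with a compact remainder

In Sections 2–4, $\mathcal U$ is observable on a fixed interval $I$.

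The Dirichlet realization of $A=A_\theta$ is self-adjoint and negative in $L^2(\Omega;\rho\,dx)$. Let $\Lambda=(-A)^{1/2}$, let $D^s$ be the Hilbert scale with norms $\|\Lambda^s\cdot\|$, and put $\mathcal H^s=D^s\times D^{s-1}$. For integers $s\ge-1$, the space $D^s$ is independent of $\theta$, and its norm is equivalent to that of $H^s(\Omega)$ uniformly on $\mathcal U$. It contains the space $H^s_K$ of elements of $H^s(\mathbb R^n)$ supported in $K$. We set
$$X^j=H^{j+1}_K\times H^j_K,\qquad Y^k=H^k(I;L^2(\omega)).$$
The index $\infty$ denotes the intersection of a scale. Thus $\mathcal I_h$ is a translate of the real space $\mathcal H^\infty$.

For $z=(f,g)\in X^{-1}$, let $y=L_{\theta,\theta'}(z,a)$ solve
$$\partial_t^2y-A_\theta y=F:=\rho^{-1}\big(\operatorname{div}(f\nabla R)-g\,\partial_t^2R\big),\qquad R=u(\theta',a,h),$$
with zero initial and boundary values. Then
$$u(\theta,a,h)-u(\theta',a,h)=L_{\theta,\theta'}(\theta-\theta',a).$$
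We write $L_\theta=L_{\theta,\theta}$ for the linearization. The expression $L^0_\theta(z,e)=L_\theta(z,a+e)-L_\theta(z,a)$ is bilinear in $(z,e)$ and independent of $a$.

Standard energy estimates give integers $l,m$ such that
$$\begin{aligned}\|u(\theta,a,h)-u(\theta',a,h)\|_{Y^4}&\le C\|\theta-\theta'\|_{C^m},\\ \|L_\theta(z,a)-L_{\theta'}(z,a)\|_{Y^4}&\le C\|z\|_{X^l}\|\theta-\theta'\|_{C^m},\\ \|L^0_\theta(z,e)\|_{Y^4}&\le C\|z\|_{X^l}\|e\|_{\mathcal H^m},\end{aligned}\tag{2.1}$$
uniformly for $\theta,\theta'\in\mathcal U$ and for $a$ in sets of finite $\mathcal H^m$-diameter.

We split $y$ into a free wave and a part that is smooth in time. Take $\vartheta\in C_c^\infty(\mathbb R)$ equal to $1$ on an open interval $I_0\supset\overline I\cup\{0\}$, and put
$$r(t)=\int_0^\infty\Lambda^{-1}\sin(s\Lambda)\,(\vartheta F)(t-s)\,ds .$$
Time derivatives of $r$ fall on $\vartheta F$, and $Ar=\partial_t^2r-\vartheta F$. Hence
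$$\sup_{t\in I_0}\|\partial_t^kr(t)\|_{D^{j+2}}\le C_{j,k}\|z\|_{X^j},\qquad j\ge-1,\ k\ge0.\tag{2.2}$$
On $I_0$ we have $y=v+r$, where $v$ is the free wave with initial data
$$Ez=(E_1z,E_2z):=-(r(0),\partial_tr(0)).$$
Iterating the equation for $r$ gives, for $\ell=1,2$ and $M\ge1$,
$$AE_\ell z=\sum_{j<M}A^{-j}\rho^{-1}\Big(\operatorname{div}(f\nabla A_{\theta'}^ja_\ell)-gA_{\theta'}^{j+1}a_\ell\Big)-A^{1-M}\partial_t^{2M+\ell-1}r(0).\tag{2.3}$$
We denote the bracket with $j=0$ by $F_\ell=\operatorname{div}(f\nabla a_\ell)-gA_{\theta'}a_\ell$.

**Lemma 2.1.** *For $a\in\mathcal I_h$, $z\in X^0$, $\ell\in\{1,2\}$ and $j\in\{0,1\}$,*
$$\|F_\ell\|_{H^j}\le C\|y\|_{Y^{\ell+j+1}}+C\|z\|_{X^{-1}}.\tag{2.4}$$
*If $a\in\mathcal A_h$, then*
$$\|z\|_{X^0}\le C\|y\|_{Y^4}+C\|z\|_{X^{-1}},\tag{2.5}$$
*and $y=0$ in $\omega\times I$ implies $z\in X^\infty$. The constants are uniform in $\theta,\theta'\in\mathcal U$ and locally uniform in $a$.*

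*Proof.* Apply (1.2) on a slightly shorter interval to mollifications in $t$ of $\partial_t^kv$. Together with (2.2), this gives
$$\|Ez\|_{\mathcal H^k}\le C\|y\|_{Y^k}+C\|z\|_{X^{-1}}.\tag{2.6}$$
Now (2.4) follows from (2.2) and from (2.3) with $M=1$.

Let $a\in\mathcal A_h$, and form $\alpha_\ell$ and $Z$ with $\theta'$. As in [3], we eliminate $g$:
$$Z\cdot\nabla f+(\alpha_2\Delta a_1-\alpha_1\Delta a_2)f=\alpha_2F_1-\alpha_1F_2 .$$
By (1.3), the flow of $Z$ carries a neighborhood of each point of $K$ outside $K$ at some fixed time, and $f=0$ outside $K$. Integrating along the flow bounds $\|f\|_{H^{j+1}}$ by the $H^{j+1}$ norm of the right-hand side. Since $Z\ne0$ on $K$, we have $(\alpha_1,\alpha_2)\ne0$ there, and we can solve for $g$. Thus
$$\|z\|_{X^j}\le C\big(\|F_1\|_{H^{j+1}}+\|F_2\|_{H^{j+1}}\big),\qquad j\ge0.\tag{2.7}$$
The constant is uniform by compactness. This proves (2.5).

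If $y=0$ in $\omega\times I$, then $Ez\in\mathcal H^\infty$ by (2.6). If in addition $z\in X^j$, then (2.2) and (2.3) give $F_\ell\in H^{j+2}$, and (2.7) gives $z\in X^{j+1}$. By induction $z\in X^\infty$. ∎

Let $\pi z$ denote finitely many Fourier coefficients of $z$ on a cube containing $\Omega$. If enough coefficients are taken, (2.5) implies
$$\|z\|_{X^0}\le C\|L_\theta(z,a)\|_{Y^4}+C|\pi z|.\tag{2.8}$$

Let $\mathcal G$ be the set of $a\in\mathcal A_h$ with the following two properties.

**(U1)** If $\theta,\theta'\in\mathcal U$ and $u(\theta,a,h)=u(\theta',a,h)$ in $\omega\times I$, then $\theta=\theta'$.

**(U2)** If $\theta\in\mathcal U$, $z\in X^0$ and $L_\theta(z,a)=0$ in $\omega\times I$, then $z=0$.

**Lemma 2.2.** *The set $\mathcal G$ is open, and*
$$\|\theta-\theta'\|_{X^0}\le C\|u(\theta,a,h)-u(\theta',a,h)\|_{Y^4},\qquad\theta,\theta'\in\mathcal U,$$
*locally uniformly for $a\in\mathcal G$.*

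*Proof.* We use compactness and uniqueness, as in [21]. If either assertion fails at $a\in\mathcal G$, there are $a^j\to a$, $\theta_j\to\theta$, $\theta_j'\to\theta'$ and $z_j$ with
$$\|z_j\|_{X^0}=1,\qquad \|L_{\theta_j,\theta_j'}(z_j,a^j)\|_{Y^4}\to0 .$$
Here either $\theta_j=\theta_j'$, or $z_j=(\theta_j-\theta'_j)/\|\theta_j-\theta'_j\|_{X^0}$.

A subsequence of $z_j$ converges weakly in $X^0$ and strongly in $X^{-1}$. Its limit $z$ is nonzero by (2.5). Passing to the limit in the equation gives $L_{\theta,\theta'}(z,a)=0$ in $\omega\times I$. This contradicts (U1) if $\theta\ne\theta'$, and (U2) if $\theta=\theta'$. ∎

It remains to prove that $\mathcal G$ is dense in $\mathcal A_h$.

## 3. Singular values and generic initial data

For a bounded operator $S$ between Hilbert spaces, its singular values are
$$s_j(S)=\sup_{\dim\mathcal V=j}\ \inf_{0\ne e\in\mathcal V}\frac{\|Se\|}{\|e\|}.$$
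We consider operators from $D^\infty$ or $\mathcal H^\infty$ to a Hilbert space that are bounded on $D^m$ or $\mathcal H^m$ for some $m$. Such an operator is *thick* if for every such $m$ there is $N$ with
$$s_j(S)\ge N^{-1}j^{-N}\quad\text{for all }j.\tag{3.1}$$
Given a sequence $j_k\to\infty$, we call $S$ *negligible*, and write $S\equiv0$, if for some integers $m$ and $\nu$
$$s_{\nu j_k}(S)=O(j_k^{-N})\quad\text{for every }N.$$

A thick operator is never negligible. An operator that is not thick is negligible for some sequence. Indeed, choose $j_k$ with $s_{j_k}(S)<k^{-1}j_k^{-k}$; then either $j_k\to\infty$ or $S$ has finite rank.

For a fixed sequence we use the following rules.

- Sums of negligible operators are negligible, because $s_{i+j-1}(S+S')\le s_i(S)+s_j(S')$.
- Negligibility is preserved by composition on the left with a bounded operator, and on the right with an operator of finite order on the scale.
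- The operators $S$, $S^*$ and $S^*S$ are simultaneously negligible.
- An operator that factors boundedly through the embedding $D^0\to D^{-M}$ for every $M$ is negligible, by Weyl's law.

**Lemma 3.1.** *Let $S:H\to H^{-m}(\mathbb R^n)$ be bounded, let $\varphi$ be real and smooth, and let $O$ be a ball in $\mathbb R^d$, $d\ge1$. Suppose that to $\beta\in C_c^\infty(O)$ and $\lambda\ge1$ we can assign, linearly in $\beta$, an element $\psi\in H$ and a function $b$ supported in a fixed compact set, such that for some $l$ and $\nu$*
$$\|\psi\|_H\le C\lambda^l\|\beta\|_{C^l},\qquad\|S\psi-\lambda^\nu e^{i\lambda\varphi}b\|_{H^{-m}}\le C\lambda^{\nu-m-1}\|\beta\|_{C^l},$$
$$\|b\|_{C^m}\le C\|\beta\|_{C^l},\qquad\|b\|_{L^2}\ge C^{-1}\|\beta\|_{L^2}-C\lambda^{-1}\|\beta\|_{C^l}.$$
*Then $S$ satisfies (3.1) for some $N$.*

*Proof.* We have $\|e^{i\lambda\varphi}b\|_{H^m}\le C\lambda^m(\|b\|_{L^2}+\lambda^{-1}\|b\|_{C^m})$. By duality,
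$$\|e^{i\lambda\varphi}b\|_{H^{-m}}\ge C^{-1}\lambda^{-m}\big(\|b\|_{L^2}-\lambda^{-1}\|b\|_{C^m}\big).$$
Take $j$ bump functions in $O$ with disjoint supports of width comparable to $1/j$. On their span, $\|\beta\|_{C^l}\le Cj^{l+d}\|\beta\|_{L^2}$. Let $\lambda$ be a large constant times $j^{l+d}$. Then on this span
$$\|S\psi\|\ge C^{-1}\lambda^{\nu-m}\|\beta\|_{L^2},\qquad \|\psi\|\le C\lambda^{l+1}\|\beta\|_{L^2},$$
which gives (3.1). ∎

Pseudodifferential operators will always be classical, with kernel compactly supported in $\Omega\times\Omega$. Taking $\psi=e^{i\lambda x\cdot\xi}\beta$ in Lemma 3.1 shows that such an operator is thick if its principal symbol is not identically zero. The same holds for a nonzero differential operator.

Call a metric space *thin* if, for every $\delta>0$ and all small $\varepsilon$, it is covered by $\exp(\varepsilon^{-\delta})$ sets of diameter at most $\varepsilon$. The set $\mathcal U$ is thin in every $C^m$ metric, since it is bounded in all $C^k$ [15]. Bounded subsets of $\mathbb R^d$ and finite products of thin spaces are also thin.

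**Lemma 3.2.** *Let $\mathcal B\subset\mathcal I_h$, and let $\tau$ be any map from $\mathcal B$ to a thin space. Suppose that for each $a\in\mathcal B$ there are a constant $C_a$ and a thick operator $S_a$, bounded on $\mathcal H^m$, such that*
$$\|S_a(a'-a)\|\le C_a\Big(\|a'-a\|_{\mathcal H^m}^{3/2}+\operatorname{dist}(\tau(a),\tau(a'))\Big)\tag{3.2}$$
*for all $a'\in\mathcal B$ with $\|a'-a\|_{\mathcal H^m}\le1$. Then $\mathcal B$ is meagre in $\mathcal I_h$.*

*Proof.* Let $\mathcal B_N$ be the set of $a\in\mathcal B$ for which $C_a\le N$, the norm of $S_a$ on $\mathcal H^m$ is at most $N$, and (3.1) holds on $\mathcal H^{m+1}$. Then $\mathcal B=\bigcup_N\mathcal B_N$. Suppose that some $\mathcal B_N$ is dense in a set $\{a^0+e:\|e\|_{\mathcal H^k}<\eta\}$.

For a large integer $j$ put
$$J=j^{n(N+1)},\qquad\varepsilon=J^{-k-4}.$$
Let $\phi_i$ be the Dirichlet eigenfunctions of a fixed medium. Let $\mathcal V$ be the real span of the first $J$ of the vectors $(\phi_i,0),(0,\phi_i)$, with the norm of $\mathcal H^{m+1}$, and let $\mathbb B$ be its unit ball. By Weyl's law, the projection onto $\mathcal V^\perp$ has norm $O(J^{-1/n})$ from $\mathcal H^{m+1}$ to $\mathcal H^m$. Hence, for large $j$,
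$$s_j(S_a|_{\mathcal V})\ge(2N)^{-1}j^{-N},\qquad a\in\mathcal B_N.\tag{3.3}$$

For large $j$ we also have $\|\varepsilon e\|_{\mathcal H^k}<\eta$ on $\mathbb B$. So for each $e\in\mathbb B$ we can choose $a^e\in\mathcal B_N$ with $\|a^e-a^0-\varepsilon e\|_{\mathcal H^m}\le\varepsilon^2$. Since $\varepsilon$ is a fixed power of $1/j$, thinness lets us divide $\mathbb B$ into at most $2^{j/2}$ classes, on each of which $\tau(a^e)$ varies by at most $\varepsilon^2$.

Fix $e$ in one class. For $e'$ in the same class, (3.2) gives $\|S_{a^e}(e'-e)\|\le C\varepsilon^{1/2}$. By (3.3), the projection of $e'-e$ onto a fixed $j$-dimensional subspace has length at most $Cj^N\varepsilon^{1/2}\le C/J$.

The Euclidean unit balls satisfy $|B^j||B^{J-j}|\le2J^{j/2}|B^J|$, because $B^J$ contains $J^{-1/2}B^j\times(1-1/J)^{1/2}B^{J-j}$. Therefore each class has outer measure at most
$$2(CJ^{-1/2})^j|\mathbb B|\le2^{-j}|\mathbb B|.$$
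So the classes cannot cover $\mathbb B$, a contradiction. ∎

As a first application we obtain two nondegeneracy properties. With braces denoting the Poisson bracket, put
$$\mathcal P_1=Z\cdot(\alpha_2\nabla\alpha_1-\alpha_1\nabla\alpha_2),\qquad\mathcal P_2=\{c^2|\xi|^2,\,Z\cdot\xi\}\big|_{\xi=(-Z_2,Z_1,0,\dots,0)} .$$

**Lemma 3.3.** *For all $a$ outside a meagre subset of $\mathcal I_h$, and every $\theta\in\mathcal U$, the set $\{\mathcal P_1\mathcal P_2\ne0\}$ is dense in $\Omega$.*

*Proof.* At each $x$, both $\mathcal P_i$ are polynomials in the derivatives of $a$ of order at most three. Neither is the zero polynomial. To see this, prescribe $\nabla a_1=(1,0,\dots,0)$, $\nabla a_2=0$, $\alpha_1=0$ and $\alpha_2=1$ at $x$. Then
$$\mathcal P_1=\partial_1\alpha_1,\qquad \mathcal P_2=2c^2\partial_2^2a_1-\partial_1(c^2),$$
and these values can still be chosen freely.

Suppose that $\mathcal P_1\mathcal P_2$, evaluated on $(\theta,a)$, vanishes on a rational ball $O\Subset\Omega$. Differentiate this polynomial with respect to the jet variables of $a$. Among the derivatives that do not vanish identically on $O$ when evaluated on $(\theta,a)$, take one of least order. Removing one differentiation gives a polynomial differential expression $\Psi_\theta$ with $\Psi_\theta(a)=0$ on $O$. Its linearization $S_a$ at $a$ is a nonzero differential operator on $O$, hence thick with values in $L^2(O)$.

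There are countably many choices of $O$ and of the derivative. For each choice, Taylor's formula gives (3.2) with $\tau(a)=\theta$ and $m$ large. Lemma 3.2 completes the proof. ∎

## 4. Transversality for the linearized problem

Fix $\theta\in\mathcal U$. Let $\Phi_t(x,\xi)=(x(t),\xi(t))$ be the Hamiltonian flow of $-c|\xi|$, with reflection at $\partial\Omega$. A point of $T^*\Omega\setminus0$ is *regular* if its trajectory has only transversal reflections, finitely many in each bounded time interval. An operator is *smoothing* if it maps $D^{-M}$ to $D^M$ for all $M$.

We use three classical facts about the wave group and transversal reflection; see [7], [11, Chapters 24 and 29] and [22].

- **(F1)** Almost every point is regular.
- **(F2)** If $P$ is pseudodifferential, so are $\Lambda P$ and $P\Lambda$, modulo smoothing operators. Their principal symbol is $c|\xi|\operatorname{sym}(P)$.
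- **(F3)** Let $t$ range over a compact set, and let $Q$ be pseudodifferential with microsupport in a sufficiently small conic neighborhood of a regular point. For pseudodifferential $P$, the operator $e^{-it\Lambda}Pe^{it\Lambda}Q$ is pseudodifferential modulo smoothing operators, uniformly in $t$. Its microsupport lies in that of $Q$, and its principal symbol is $(\operatorname{sym}(P)\circ\Phi_t)\operatorname{sym}(Q)$. If $\chi_1\in C^\infty(\overline\Omega)$ vanishes near the points $x(t)$ of the trajectory, then $\chi_1e^{it\Lambda}Q$ maps every $D^{-M}$ to $L^2$, uniformly in $t$.

**Proposition 4.1.** *Let $a\in\mathcal A_h$, and suppose that $\{\mathcal P_1\mathcal P_2\ne0\}$ is dense in $\Omega$. Let $\Pi$ be the orthogonal projection of $Y^4$ onto $L_\theta(X^\infty,a)^\perp$. For every nonzero real $z=(f,g)\in X^\infty$, the operator $e\mapsto\Pi L^0_\theta(z,e)$ is thick.*

*Proof.* Suppose not, and fix a sequence for which this operator is negligible. We complexify all spaces.

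By (2.8), $L_\theta(\cdot,a)$ is bounded below on a subspace of $X^\infty$ of finite codimension. It is also continuous from $X^0$ to $Y^0$. Hence it has a bounded right inverse from $\ker\Pi$ to $X^0$. This gives a bounded operator $\Xi:\mathcal H^m\to X^0$ such that, as operators acting on $e$,
$$L^0_\theta(z,e)+L_\theta(\Xi e,a)\equiv0\quad\text{in }L^2(\omega\times I).\tag{4.1}$$

We derive a contradiction in five steps. The first two show that $E\Xi$ acts by one and the same operator $W$ on displacements and on velocities. The third computes the symbol of $W$. The fourth shows that this symbol vanishes to second order on
$$\Sigma=\{(x,\xi):Z(x)\cdot\xi=0\},$$
and the fifth shows that this is impossible.

**First Step: separation of time frequencies.**

Put $\kappa=f/p$ and $\kappa'=f/p-g/\rho$. The source term of $L^0_\theta(z,e)$ is obtained by applying
$$B=\kappa'A+c^2\nabla\kappa\cdot\nabla$$
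to the free wave with data $e$. By (F2) and symbolic iteration, there is a pseudodifferential operator $\Gamma$ such that $\Lambda\Gamma+\Gamma\Lambda+B$ is smoothing. We distinguish two cases for its order $\mu$ and principal symbol $\gamma$.

- *Case A:* $\kappa'\not\equiv0$. Then $\mu=1$ and $\gamma=\frac12\kappa'c|\xi|$. We put $O=\{\kappa'\ne0\}$.
- *Case B:* $\kappa'$ vanishes identically. Then $\mu=0$ and $\gamma=-\frac i2c\,\nabla\kappa\cdot\xi/|\xi|$. We put $O=\{\nabla\kappa\ne0\}$.

In both cases $O$ is a nonempty open subset of $K$. Set
$$V(t)=i\int_0^te^{i(t-s)\Lambda}\Gamma e^{is\Lambda}\,ds .$$
Modulo smoothing terms, $V(t)\phi$ solves $(\partial_t^2-A)y=Be^{it\Lambda}\phi$ with initial data $(0,i\Gamma\phi)$.

Take $e=(\phi,i\Lambda\phi)$, and define bounded operators $W,W':D^m\to D^0$ by
$$E\Xi(\phi,i\Lambda\phi)-(0,i\Gamma\phi)=(W\phi,i\Lambda W\phi)+(W'\phi,-i\Lambda W'\phi).$$
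Put $U(t)=e^{it\Lambda}W+V(t)$. For $\zeta\in C_c^\infty(I)$, relation (4.1) gives $S_++S_-+S_0\equiv0$ in $L^2(\Omega\times\mathbb R)$, where
$$S_+\phi=\zeta\chi U(t)\phi,\qquad S_-\phi=\zeta\chi e^{-it\Lambda}W'\phi,\qquad S_0\phi=\zeta\chi r .$$
Here $r$ is the function in (2.2) associated with $\Xi e$. We claim that each of the three terms is negligible.

On $\mathbb D^s=D^s\times D^{s+1}$ consider $\mathbb L=\begin{pmatrix}\Lambda&\Gamma\\0&\Lambda\end{pmatrix}$. Then $U(t)\phi$ is the first component of $e^{it\mathbb L}(W\phi,\phi)$. For $\tau\le0$, the triangular formula for the resolvent shows that $(\mathbb L-\tau)^{-1}:\mathbb D^s\to\mathbb D^{s+1/2}$ has norm $O(\langle\tau\rangle^{-1/2})$. Integration by parts gives, for every $M$,
$$\Big\|\int\zeta(t)e^{-it\tau}e^{it\mathbb L}dt\Big\|_{\mathbb D^{-M}\to\mathbb D^0}\le\begin{cases}C_M\langle\tau\rangle^{M},&\tau>0,\\ C_M\langle\tau\rangle^{-M},&\tau\le0.\end{cases}$$
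The same bounds hold for $e^{-it\Lambda}$ with the half-lines exchanged. By (2.2), the time Fourier transform of $S_0\phi$ decreases rapidly in $L^2(\Omega)$.

Now express the mixed products $S_+^*S_-$, $S_+^*S_0$ and $S_-^*S_0$ by Plancherel's formula, and split the integrals at $\tau=0$. Each piece, or its adjoint, factors through $\mathbb D^0\to\mathbb D^{-M}$ for every $M$, and so is negligible. Multiplying $S_++S_-+S_0\equiv0$ by $S_\pm^*$ gives $S_\pm^*S_\pm\equiv0$. This proves the claim.

By (1.2), $W'\equiv0$. Hence
$$\chi U(t)\equiv0\quad\text{in }L^2(\Omega\times I')\tag{4.2}$$
for every interval $I'\Subset I$, and
$$E\Xi(\phi,i\Lambda\phi)\equiv\big(W\phi,\ i(\Lambda W+\Gamma)\phi\big)\quad\text{in }\mathcal H^0.\tag{4.3}$$

The same argument for $e=(\phi,-i\Lambda\phi)$ gives an operator $\widetilde W$ such that $\chi(e^{it\Lambda}\widetilde W+V(t))\equiv0$ on $-I'$ and
$$E\Xi(\phi,-i\Lambda\phi)\equiv\big(\widetilde W\phi,\ -i(\Lambda\widetilde W+\Gamma)\phi\big).\tag{4.4}$$

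**Second Step: translation in time.**

From $V(t+s)=e^{it\Lambda}V(s)+V(t)e^{is\Lambda}$ we obtain
$$U(t+s)-U(t)e^{is\Lambda}=e^{it\Lambda}\big(U(s)-We^{is\Lambda}\big).$$
For small $|s|$, (4.2) and (1.2) yield $U(s)\equiv We^{is\Lambda}$. The same identity then transfers (4.2) from any interval to its translate by $s$. So (4.2) holds on every bounded interval. Comparing on $-I'$ and using (1.2), we find $\widetilde W\equiv W$.

Next put $\mathcal R=\Lambda^{-1}(\Lambda W+\Gamma-W\Lambda)$. Then
$$\partial_tU(t)-iU(t)\Lambda=\partial_t\big(e^{it\Lambda}\mathcal R\big).$$
Multiply by $\chi$, integrate from $t_0$ to $t$, and average in $t_0$ against a smooth bump function. The left-hand side becomes negligible by (4.2), and the average of $e^{it_0\Lambda}$ is smoothing. Hence $\chi e^{it\Lambda}\mathcal R\equiv0$, and $\mathcal R\equiv0$ by (1.2).

Adding and subtracting (4.3) and (4.4) now gives
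$$E\Xi(\phi,0)\equiv(W\phi,0),\qquad E\Xi(0,\phi)\equiv(0,W\phi)\quad\text{in }\mathcal H^0.\tag{4.5}$$

**Third Step: the symbol of $W$.**

Over a point of $O$ where $\mathcal P_1\mathcal P_2\ne0$, there is a point of $\Sigma$ at which the flow $\Phi_t$ is transversal to $\Sigma$. Regular points are dense and form a flow-invariant set. So there is a regular point $(x^0,\xi^0)\in\Sigma$ with $x^0\in O$ and $\mathcal P_1(x^0)\ne0$.

Choose a real $\zeta\in C_c^\infty(I)$ that vanishes near the reflection times of this trajectory and equals $1$ on $I$ outside a set of small measure. By (1.2), the operator
$$G=\int\zeta(t)^2e^{-it\Lambda}\chi^2e^{it\Lambda}\,dt$$
is positive and invertible on $D^0$. We analyze it microlocally, as Dehman and Lebeau [9] did for the control operator.

For $t\in\operatorname{supp}\zeta$ the trajectory stays away from $\partial\Omega$. By (F3), $G$ is therefore pseudodifferential near $(x^0,\xi^0)$, up to an error mapping every $D^{-M}$ to $L^2$. Its principal symbol is $\int\zeta^2\chi(x(t))^2dt$. Testing the positivity of $G$ on oscillating functions shows that this symbol is positive.

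Let $Q$ have order zero and small microsupport, and let it equal the identity microlocally near $(x^0,\xi^0)$. From (4.2),
$$GWQ\equiv-\int\zeta^2e^{-it\Lambda}\chi^2V(t)Q\,dt .$$
By (F3), the right-hand side is pseudodifferential of order $\mu$, up to a negligible term. Applying a microlocal parametrix of $G$ to it gives a pseudodifferential operator $W_1$ of order $\mu$, microsupported where $Q$ is, with $G(WQ-W_1)\equiv0$. Hence $WQ\equiv W_1$. Let $w$ be the symbol of order $\mu$ of $W_1$.

The operator $S=\zeta\chi\,(e^{it\Lambda}W_1+V(t)Q)$ is negligible by (4.2). Up to a negligible term, $S^*S$ is pseudodifferential, and its principal symbol near $(x^0,\xi^0)$ is
$$\int\zeta(t)^2\chi(x(t))^2\,\Big|w+i\int_0^t\gamma\circ\Phi_s\,ds\Big|^2dt .$$
By Lemma 3.1 this symbol vanishes. Choose $t_1$ with $\zeta(t_1)\chi(x(t_1))\ne0$ on our trajectory. Then
$$w=-i\int_0^t\gamma\circ\Phi_s\,ds\qquad\text{near }(x^0,\xi^0),\text{ for all }t\text{ near }t_1.\tag{4.6}$$

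**Fourth Step: $w$ and $dw$ vanish on $\Sigma$ near $(x^0,\xi^0)$.**

Let $(\hat x,\hat\xi)\in\Sigma$ be close to $(x^0,\xi^0)$. By (1.3), $\hat x$ lies on an embedded arc of an integral curve of $Z$ with both ends in $\Omega\setminus K$. Take a thin flow box around this arc, with coordinates $(s,x')$ in which $Z=\partial_s$. Let $\varphi$ be a linear function of $x'\in\mathbb R^{n-1}$ with $d\varphi(\hat x)=\hat\xi$. Then $Z\cdot\nabla\varphi=0$ and $d\varphi\ne0$ in the box.

We construct functions that are almost orthogonal to the range of $AE$. We look for them in the form
$$(\psi_1,\psi_2)=e^{i\lambda\varphi}\big\{(\alpha_2,-\alpha_1)\,b+\lambda^{-2}(\alpha_1,\alpha_2)\,b'\big\},\qquad b=\sum_k\lambda^{-k}b_k,\quad b'=\sum_k\lambda^{-k}b'_k .$$
In view of (2.3), we require that, as formal series in $\lambda^{-1}$,
$$\sum_{\ell,j}\nabla A^ja_\ell\cdot\nabla A^{-j}\psi_\ell=0,\qquad\sum_{\ell,j}(A^{j+1}a_\ell)\,A^{-j}\psi_\ell=0 .$$
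On such functions, $A^{-1}$ acts on the amplitude as $\lambda^{-2}$ times a series in $\lambda^{-1}$ of differential operators.

In the first equation, the term of order $\lambda$ vanishes because $Z\cdot\nabla\varphi=0$. Its term of order $\lambda^{-k}$, and the term of order $\lambda^{-k-2}$ in the second equation, read
$$Z\cdot\nabla b_k+(\nabla a_1\cdot\nabla\alpha_2-\nabla a_2\cdot\nabla\alpha_1)b_k=\text{terms in }b_i,b_i'\ \ (i<k),$$
$$(\alpha_1^2+\alpha_2^2)\,b_k'=\text{terms in }b_i\ (i\le k)\text{ and }b_i'\ (i<k).$$
Since $Z\neq0$ in the box, these equations can be solved in turn. On the cross-section through $\hat x$ we prescribe $b_0=\beta(x')$ and $b_k=0$ for $k\ge1$. Here $\beta$ is any smooth function supported in a small ball around $\hat x'$.

We truncate the series and cut off near the two ends of the box. The cut-off changes nothing on $K$. By (2.2) and (2.3), for any given $M$ we obtain $\psi_\ell\in C_c^\infty(\Omega)$, linear in $\beta$, and an integer $l$ such that
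$$\Big|\sum_{\ell=1}^2(AE_\ell\tilde z,\psi_\ell)_{D^0}\Big|\le C\lambda^{-M}\|\beta\|_{C^l}\|\tilde z\|_{X^0}\qquad\text{for all }\tilde z\in X^0 .$$

Insert $\tilde z=\Xi(Q\phi,0)$ and $\tilde z=\Xi(0,Q\phi)$, and use (4.5). With $P=AW_1$, duality gives
$$P^*\psi_\ell=\mathcal N_\ell(\psi_1,\psi_2)+O(\lambda^{-M}\|\beta\|_{C^l})\quad\text{in }D^{-m'},\qquad\ell=1,2.\tag{4.7}$$
The integer $m'$ and the negligible operators $\mathcal N_\ell:D^3\times D^3\to D^{-m'}$ do not depend on $M$.

The principal symbol of $P^*$ is $\mathfrak p=-c^2|\xi|^2\overline w$. The operator $\alpha_1P^*\alpha_2-\alpha_2P^*\alpha_1$ has order $\mu+1$, being a combination of commutators. The expansion of a pseudodifferential operator on oscillating functions gives
$$\alpha_2P^*\psi_1-\alpha_1P^*\psi_2=\lambda^{\mu+2}e^{i\lambda\varphi}\big((\alpha_1^2+\alpha_2^2)\,\mathfrak p\,b_0+O(\lambda^{-1})\big),$$
$$\alpha_1P^*\psi_1+\alpha_2P^*\psi_2=\lambda^{\mu+1}e^{i\lambda\varphi}\big(i\,\partial_\xi\mathfrak p\cdot(\alpha_2\nabla\alpha_1-\alpha_1\nabla\alpha_2)\,b_0+O(\lambda^{-1})\big).$$
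The symbols are evaluated at $(x,d\varphi(x))$. After increasing $l$, the remainders are bounded in $C^{m'}$ by $C\lambda^{-1}\|\beta\|_{C^l}$.

Suppose that one of the two coefficients of $b_0$ is nonzero at $\hat x$. Take $M$ large and apply Lemma 3.1 with $d=n-1\geq 1$. By (4.7), the corresponding combination of $\mathcal N_1$ and $\mathcal N_2$, localized in $\Omega$, satisfies (3.1). This is impossible, since it is negligible. Therefore
$$w=0,\qquad\partial_\xi w\cdot(\alpha_2\nabla\alpha_1-\alpha_1\nabla\alpha_2)=0\qquad\text{on }\Sigma\text{ near }(x^0,\xi^0).$$

The first identity gives $dw=\eta\,d(Z\cdot\xi)$ on $\Sigma$ for some function $\eta$, so $\partial_\xi w=\eta Z$. The second then reads $\eta\,\mathcal P_1=0$. Hence $dw=0$ on $\Sigma$ near $(x^0,\xi^0)$.

**Fifth Step: the contradiction.**

By (4.6), $w\circ\Phi_\tau=-i\int_\tau^{t_1}\gamma\circ\Phi_s\,ds$ for small $\tau$. So the derivative of $w$ along the flow is $i\gamma$. In Case A, the Fourth Step therefore gives $\kappa'(x^0)=0$, contrary to $x^0\in O$.

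In Case B, differentiating (4.6) in $t$ shows that $\gamma=0$ near $\Phi_{t_1}(x^0,\xi^0)$. Hence $\kappa$ equals a constant $\kappa_1$ near $x(t_1)$. Since $\dot x=-c\,\xi/|\xi|$, we have $\gamma\circ\Phi_s=\frac i2\frac d{ds}\kappa(x(s))$, and (4.6) becomes
$$w(x,\xi)=\tfrac12\big(\kappa_1-\kappa(x)\big).$$
But $w=0$ on a piece of $\Sigma$ whose projection covers a neighborhood of $x^0$. So $\nabla\kappa(x^0)=0$, again contrary to $x^0\in O$. ∎

## 5. Proofs of Theorems 1.1, 1.2 and 1.3

### 5.1 Proof of Theorem 1.1

We show that $\mathcal A_h\setminus\mathcal G$ is meagre, for any interval $I$ on which $\mathcal U$ is observable. The theorem then follows from Baire's theorem and Lemma 2.2 with $I=(0,T)$.

**First Step: property (U1).**

Let $\mathcal B$ be the set of $a$ for which (U1) fails. For $a\in\mathcal B$ choose a pair $\tau(a)=(\theta,\theta')$ of distinct media with equal data. Let $v_\theta[e]$ be the free wave with data $e$, and put
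$$S_ae=v_\theta[e]-v_{\theta'}[e]\in Y^2 .$$
For $a'\in\mathcal B$ we have $S_a(a'-a)=u(\theta,a',h)-u(\theta',a',h)$ in $\omega\times I$. The right-hand side vanishes when $(\theta,\theta')$ is replaced by $\tau(a')$. So (2.1) gives (3.2).

To see that $S_a$ is thick, use the identity
$$\partial_t^2S_a(\phi,0)-S_a(A_{\theta'}\phi,0)=v_\theta\big[((A_\theta-A_{\theta'})\phi,0)\big]\quad\text{in }\omega\times I .$$
If $S_a$ were negligible, then by (1.2) the differential operator $A_\theta-A_{\theta'}$ would be negligible, and hence zero. This means $p/\rho=q/\sigma$ and $\nabla\log p=\nabla\log q$. Since the media agree outside $K$, they would coincide.

Thus $S_a$ is thick, and $\mathcal B$ is meagre by Lemma 3.2.

**Second Step: property (U2).**

Now let $\mathcal B$ be the set of $a\in\mathcal A_h$ that satisfy the conclusion of Lemma 3.3 but not (U2). For $a\in\mathcal B$ choose $\theta\in\mathcal U$ and a real $z\ne0$ with $L_\theta(z,a)=0$ in $\omega\times I$. By Lemma 2.1, $z$ is smooth. We normalize it by $\|z\|_{X^{2l}}=1$, with $l$ as in (2.1).

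After splitting $\mathcal B$ into countably many parts, we may assume that (2.8) holds with the same $\pi$ for all $a\in\mathcal B$. Put
$$\tau(a)=(\theta,\pi z),\qquad S_a=\Pi L^0_\theta(z,\cdot).$$
The map $\tau$ takes values in a thin space, and $S_a$ is thick by Proposition 4.1.

Let $a'=a+e\in\mathcal B$ with $\|e\|_{\mathcal H^m}\le1$. Let $(\theta',z')$ be the pair chosen for $a'$, and put $\delta=\operatorname{dist}(\tau(a),\tau(a'))$. Since $L_{\theta'}(z',a')$ and $L_\theta(z,a)$ vanish in $\omega\times I$, (2.1) gives
$$\|L_\theta(z'-z,a)+L^0_\theta(z',e)\|_{Y^4}\le C\delta.\tag{5.1}$$
By (2.8), it follows that $\|z'-z\|_{X^0}\le C(\|e\|_{\mathcal H^m}+\delta)$. Interpolation with the bound in $X^{2l}$ yields
$$\|z'-z\|_{X^l}\le C(\|e\|_{\mathcal H^m}+\delta)^{1/2}.$$
Applying $\Pi$ in (5.1) removes the first term. Therefore
$$\|S_ae\|\le C\delta+C\|z'-z\|_{X^l}\|e\|_{\mathcal H^m}\le C\big(\delta+\|e\|_{\mathcal H^m}^{3/2}\big).$$
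This is (3.2), so $\mathcal B$ is meagre. Together with Lemma 3.3 and the First Step, this completes the proof. ∎

### 5.2 Proof of Theorem 1.2

Take $I=(-T,T)$. By Section 5.1 and Lemma 2.2, $\mathcal G$ is open and dense in $\mathcal A_h$.

The solutions $u_\ell=u(\theta,(a_\ell,0),h_\ell)$ are even in $t$, and $u(\theta,a,h)=u_1+\int_0^tu_2$. Accordingly,
$$y=L_{\theta,\theta'}(z,a)=y_1+\int_0^ty_2,$$
where $y_\ell$ is even and is associated with the data $(a_\ell,0)$ and $h_\ell$.

For $y_\ell$, the function $a_\ell$ is the initial displacement. So (2.4), applied to $y_\ell$, bounds $\|F_\ell\|_{H^1}$ by $C\|y_\ell\|_{Y^3}+C\|z\|_{X^{-1}}$. With (2.7) we obtain
$$\|z\|_{X^0}\le C\sum_{\ell=1}^2\|y_\ell\|_{H^3(0,T;L^2(\omega))}+C\|z\|_{X^{-1}}.\tag{5.2}$$
The sum in (5.2) controls $\|y\|_{L^2(\omega\times I)}$. Hence the proof of Lemma 2.2, with (5.2) in place of (2.5), gives (1.5) for every $a\in\mathcal G$. ∎

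**Remark 3.** The result of [3] for $n+1$ solutions extends in the same way. Let $(a_1,a_2)\in\mathcal G$, and add displacements $a_3,\dots,a_{n+1}$ such that the vectors $(\nabla a_\ell,\Delta a_\ell)$ are linearly independent at each point of $K$. Then $|\nabla f|+|g|\le C(|f|+\sum_\ell|F_\ell|)$. Using (2.4) with $j=0$, we obtain (1.5) for these $n+1$ solutions with $H^2$ in place of $H^3$.

### 5.3 Proof of Theorem 1.3

Let $(z_j)$ be a dense sequence of nonzero elements of the real space $X^\infty$. Put $\theta_j=\theta+\varepsilon_jz_j$, where $\varepsilon_j>0$ tends to zero so fast that the $\theta_j$ are media and converge to $\theta$ in $C^\infty$.

Suppose that one of the estimates holds for all large $j$. Divide it by $\varepsilon_j$ and pass to subsequences with $z_j\to z$. This gives the corresponding linearized estimate, which bounds $\|z\|_{X^0}$ by the data of $L_\theta(z,\cdot)$. It holds for all real $z\in X^\infty$, and hence for all complex ones.

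We contradict it with
$$z_\lambda=e^{i\lambda\varphi}(b,\lambda b'),\qquad d\varphi\ne0 .$$
Here $b,b'$ are polynomials in $\lambda^{-1}$, with smooth coefficients supported in a small ball in $K$ and with leading terms not both zero. Then
$$\|z_\lambda\|_{X^0}\ge C^{-1}\lambda,\qquad \|z_\lambda\|_{X^{-1}}\le C.$$
By (2.2), $r$ is bounded in every $Y^k$. It therefore suffices to make the free wave with data $Ez_\lambda$ bounded in the data norm.

By (2.3), up to a remainder bounded in any prescribed $D^k$, the function $\rho AE_\ell z_\lambda$ has an expansion in powers of $\lambda$ with leading term
$$\lambda e^{i\lambda\varphi}\big(i(\nabla a_\ell\cdot\nabla\varphi)\,b-\alpha_\ell\,b'\big).\tag{5.3}$$

*Case 1.* Since $a_2=0$, the expansion of $E_2z_\lambda$ vanishes. If $\alpha_1\ne0$ on a ball in $K$, fix $b\neq0$ and choose the coefficients of $b'$ successively so that $E_1z_\lambda$ is bounded in $D^k$. If $\alpha_1$ vanishes in $\operatorname{int}K$, take $b=0$; then the expansion of $E_1z_\lambda$ vanishes too.

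*Case 2.* Choose a ball in $K$ on which $\alpha_1\ne0$ and on which $Z$ is either identically zero or nowhere zero. After shrinking the ball, take $\varphi$ with $Z\cdot\nabla\varphi=0$. Put
$$f=e^{i\lambda\varphi}b,\qquad g=\alpha_1^{-1}\operatorname{div}(f\nabla a_1).$$
Then $F_1=0$ and $F_2$ is bounded in $L^2$. By (2.2) and (2.3), $Ez_\lambda$ is bounded in $\mathcal H^3$. So $y$ is bounded in $H^3(-T,T;L^2(\Omega))$, which settles (1.4).

For (1.5), the same bound controls $y_1$ and $y_2$ in $H^2(0,T;L^2(\Omega))$. If $\alpha_1$ vanishes in $\operatorname{int}K$, we exchange the two displacements. If $\alpha_2$ vanishes there as well, we take $b=0$.

*Case 3.* Let $(x^0,\xi^0)$ be the initial point of the ray. The hypothesis is stable under small changes of this point, so we may assume that it is regular. Put $\varphi=x\cdot\xi^0$, and let the amplitudes be supported near $x^0$.

If the ray avoids $\overline\omega$ for $|t|\le T$, then by (F3) both half-waves with data $Ez_\lambda$ are bounded in $H^k(0,T;L^2(\omega))$. This holds for any amplitudes and any $a$, which settles (1.5).

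For (1.4) we may also assume $Z(x^0)\cdot\xi^0\ne0$. The linear system (5.3) for $(b,b')$ then has determinant $-iZ\cdot\xi^0\ne0$. So we can choose $b,b'$ successively such that, up to a term bounded in $\mathcal H^k$,
$$Ez_\lambda=(\phi_\lambda,i\Lambda\phi_\lambda),\qquad\phi_\lambda=\lambda^{-2}e^{i\lambda\varphi}\beta,$$
where $\beta$ is a bump function near $x^0$. The corresponding free wave is $e^{it\Lambda}\phi_\lambda$. By (F3), it is bounded in $H^k(0,T;L^2(\omega))$. ∎

## 6. Conclusions

For smooth media known near the boundary, and for generic initial data satisfying (1.3), the geometric control condition suffices for global Lipschitz stability of both coefficients. One solution is enough if its initial velocity may be chosen, and exactly two are needed if the velocity is zero.

Theorem 1.3 shows that the geometric condition cannot be relaxed for transversally reflected rays starting inside $K$. It says nothing about rays that start outside $K$ or merely touch $\partial\omega$.

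The proof gives neither explicit initial data nor an explicit constant. We have not treated coefficients that are only $C^2$, or that are unknown up to the boundary.
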